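\documentclass{article}

\title{Hyperconvex representations and exponential growth, without coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bord}{\partial}
\newcommand{\cone}{\mathscr L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{prop1}{Proposition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
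\newtheorem{obs}[teo]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Sambarino proved that the growth indicator of a Zariski dense hyperconvex representation is strictly concave, is analytic inside the limit cone, and has vertical tangent along the boundary of this cone. We give a short proof, valid for every non-elementary hyperbolic group $\G$. It uses no flow, no symbolic coding and no counting theorem. The main tool is an operator on Lipschitz functions on $\bord\G$, defined by a partition of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

For a discrete group of isometries of a negatively curved space, the growth of an orbit is measured by one number, the critical exponent. In higher rank there is one such number for each direction of a Weyl chamber. We begin with the definitions, which are due to Benoist \cite{Be} and Quint \cite{Qdiv}.

Let $G$ be a non-compact connected real semi-simple algebraic group. Fix a Cartan subspace $\fa$ with a Euclidean norm, a closed Weyl chamber $\fa^+$ and a Cartan projection $a:G\to\fa^+$. The \emph{limit cone} $\cone_\Delta$ of a discrete subgroup $\Delta$ is the set of limits of sequences $t_na(g_n)$ with $g_n\in\Delta$ and $t_n\to0^+$.

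\begin{teo}[Benoist \cite{Be}]\label{teo:benoist}
If $\Delta$ is Zariski dense, then $\cone_\Delta$ is convex and its interior is not empty.
\end{teo}

For an open cone $\mathscr C\subset\fa$, let $\tau_{\mathscr C}$ be the abscissa of convergence of the series $\sum e^{-t\|a(g)\|}$, taken over those $g\in\Delta$ with $a(g)\in\mathscr C$. It is $-\infty$ if there are finitely many such $g$, and it is their exponential growth rate otherwise. The \emph{growth indicator} is defined by $\psi_\Delta(0)=0$ and
$$\psi_\Delta(v)=\|v\|\inf_{\mathscr C\ni v}\tau_{\mathscr C}.$$
Balls in the symmetric space have at most exponential volume, so $\psi_\Delta\leq C\|\cdot\|$ for some $C$. One reads from the definition that $\psi_\Delta$ is homogeneous, upper semi-continuous and independent of the norm, that $\psi_\Delta\geq0$ on $\cone_\Delta$, and that $\psi_\Delta=-\infty$ elsewhere.

Let now $\G$ be a non-elementary word-hyperbolic group and let $\mathscr F$ be the Furstenberg boundary of $G$. Two points of $\mathscr F$ are \emph{transverse} if they form a pair in the open $G$-orbit of $\mathscr F\times\mathscr F$.

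\begin{defi}
A morphism $\rho:\G\to G$ is \emph{hyperconvex} if there is an equivariant H\"older map $\zeta:\bord\G\to\mathscr F$ taking distinct points to transverse points.
\end{defi}

Hitchin representations of surface groups are examples (Labourie \cite{La}). Write $\cone_\rho$ and $\psi_\rho$ for the limit cone and the growth indicator of $\rho(\G)$. Our purpose is to give a simple proof of the following statement. When $\G$ is the fundamental group of a closed negatively curved manifold, it is Theorem A of Sambarino \cite{Shyp}.

\begin{teoA}[Corollary \ref{cor:A}]
Let $\rho:\G\to G$ be hyperconvex with Zariski dense image. Then $\psi_\rho$ is concave and has the following properties.
\begin{itemize}
\item[i)] It is analytic on $\inter\cone_\rho$.
\item[ii)] It is strictly concave: if $v,w\in\cone_\rho$ are linearly independent and $v+w\in\inter\cone_\rho$, then $\psi_\rho(v+w)>\psi_\rho(v)+\psi_\rho(w)$.
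\item[iii)] It has vertical tangent at every $v\in\bord\cone_\rho-\{0\}$: no linear form $\varphi\geq\psi_\rho$ agrees with $\psi_\rho$ at $v$; one has $\|d_u\psi_\rho\|\to\infty$ as $u\in\inter\cone_\rho$ tends to $v$; and for every $w\in\inter\cone_\rho$,
$$\lim_{t\to0^+}\frac{\psi_\rho(v+tw)-\psi_\rho(v)}t=+\infty.$$
\end{itemize}
\end{teoA}

Item ii) covers every non-radial segment that is not contained in $\bord\cone_\rho$. This is the most one can ask, since $\psi_\rho$ may vanish on a two-dimensional face of the cone (remark \ref{obs:face}).

As in Quint \cite{Qsch} and Sambarino \cite{Shyp}, we study the closed convex set
$$D_\rho=\{\varphi\in\fa^*:\varphi\geq\psi_\rho\}.$$
Elementary convexity reduces theorem A to the following.

\begin{prop1}[Proposition \ref{prop:P}]
Near each of its points, $\bord D_\rho$ is contained in the zero set of an analytic function with positive definite Hessian.
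\end{prop1}

In \cite{Shyp} the equation of $\bord D_\rho$ comes from the pressure of the geodesic flow. That approach needs Ledrappier's correspondence between cocycles and potentials, a counting theorem from \cite{Squa} to pass from group elements to periodic orbits, and the thermodynamic formalism of Anosov flows, which rests on Markov partitions. The extensions to Anosov representations by Potrie--Sambarino \cite{PS} and Sambarino \cite{Srep} also use the thermodynamic formalism of a flow. Cantrell--Tanaka \cite{CT2} obtain analyticity of Manhattan curves from a coding by Cannon's automaton. Differentiability and strict convexity can be had without coding, in some cases for larger classes of groups: see Cantrell--Tanaka \cite{CT1}, Cantrell--Reyes--Sert \cite{CRS}, Canary--Zhang--Zimmer \cite{CZZ}, Kim--Oh--Zimmer \cite{KOZ} and Reyes--Wang \cite{RW}. These arguments do not give analyticity.

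Here is our argument in brief. Let $\beta:\G\times\bord\G\to\fa$ be the Busemann cocycle of $\rho$. Given a finite partition of unity $(p_s)$ on $\bord\G$, indexed by elements of $\G$, put
$$L_\varphi f(x)=\sum_s e^{-\varphi(\beta(s,x))}p_s(sx)f(sx).$$
For $\varphi\in\bord D_\rho$ this operator preserves the Patterson measure of $\varphi$, \emph{whatever the partition is}. So the words in the letters $s$ need not enumerate $\G$, nor follow geodesics, and we may choose the partition as we please. We put almost all the weight on a large sphere of $\G$, which makes $I-L_\varphi$ Fredholm. We put a small constant weight on each generator. Then the eigenvalue $1$ is simple because $\G$ acts minimally on $\bord\G$, and a degenerate Hessian gives at once a linear form vanishing on $\cone_\rho$.

This choice of operator is the only point that we believe to be new. Covering a limit set by regions of expansion is an idea of Sullivan \cite{Su}. Weighted sums of contractions acting on H\"older functions were studied by Ruelle \cite{Ru}. The use of a two-norm inequality is classical (Ionescu Tulcea--Marinescu \cite{ITM}, Hennion \cite{He}), and so is the expression of a second derivative as a variance (Parry--Pollicott \cite[Chapter 4]{PP}).

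Apart from theorem \ref{teo:benoistlimite-alias}\label{teo:benoistlimite-dummy}\iffalse\fi%
\makeatletter\@namedef{r@teo:benoistlimite-alias}{{1.1}{1}}\makeatother, the proof of theorem A quotes only textbook material: basic facts on hyperbolic groups, Tits's representations, the stability of the Fredholm index, the implicit function theorem and invariance of domain. Neither Quint's concavity theorem nor Benoist's density theorem for Jordan projections is needed. We do not discuss the other results of \cite{Shyp}, such as continuity in $\rho$.

\section{Shadows and the Busemann cocycle}

From now on $\rho$ is a Zariski dense hyperconvex representation. We drop it from the notation and write $\cone$, $\psi$, $D$ and $a(\g)=a(\rho\g)$. The letter $C$ denotes a positive constant that may change from line to line.

\subsubsection*{The boundary of $\G$}

Fix a finite symmetric generating set $\mathcal A$ containing the identity $e$. Let $|\cdot|$ be the word length and let $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$ be the Gromov product. We use the following standard facts (Bridson--Haefliger \cite[III.H.3]{BH}, Ghys--de la Harpe \cite[Chapters 7 and 8]{GH}).
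\begin{itemize}
\item[-] The product extends to the compact space $\overline\G=\G\cup\bord\G$, and $(x|y)=\infty$ exactly when $x=y\in\bord\G$. For some $\delta>0$ one has $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ on $\overline\G$, and if $x_n\to x$ and $y_n\to y$ then all limit values of $(x_n|y_n)$ lie between $(x|y)-\delta$ and $(x|y)+\delta$.
\item[-] For every small $\kappa>0$ there is a metric $d$ on $\bord\G$ comparable to $e^{-\kappa(\cdot|\cdot)}$, and each element of $\G$ acts as a Lipschitz map.
\item[-] The space $\bord\G$ has no isolated point and every $\G$-orbit in it is dense. If $\g_n\to x^+$ and $\g_n^{-1}\to x^-$ with $x^\pm\in\bord\G$, then $\g_nx\to x^+$ for all $x\neq x^-$.
\end{itemize}
We fix $\kappa$ so small that the H\"older map $\zeta$ is Lipschitz. The sets $\g W_\g$ in the next lemma are the usual shadows.

\begin{lema}\label{lema:W}
There are non-empty open sets $W_\g\subset\bord\G$, for $\g\in\G$, and a constant $C$ such that:
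\begin{itemize}
\item[i)] $d(\g x,\g y)\leq Ce^{-\kappa|\g|}d(x,y)$ for all $x,y\in W_\g$;
\item[ii)] for each $n$, the sets $\g W_\g$ with $|\g|=n$ cover $\bord\G$;
\item[iii)] if $\g_n^{-1}\to x^-\in\bord\G$ and $x_n\in W_{\g_n}$ tends to $x$, then $x\neq x^-$.
\end{itemize}
\end{lema}

\begin{proof}
Fix $z\neq z'$ in $\bord\G$ and put $R=(z|z')+\delta$. Let $W_\g$ be the interior of $\{x\in\bord\G:(\g^{-1}|x)\leq R+2\delta\}$. It contains every $x$ with $(\g^{-1}|x)\leq R$, hence it contains $z$ or $z'$. Item iii) is clear. If $\g$ lies on a geodesic ray from $e$ to $y$, then $(\g^{-1}|\g^{-1}y)\leq\delta$, which gives ii). Item i) follows from the identity
$$(\g x|\g y)=(x|y)+|\g|-(\g^{-1}|x)-(\g^{-1}|y),$$
which is exact on $\G$ and so holds on $\bord\G$ up to a bounded error.
\end{proof}

\subsubsection*{Hyperconvex representations}

\begin{prop}[Tits \cite{Ti}; see Benoist--Quint {\cite[Chapter 6]{BQ}}]
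There are irreducible representations $\Lambda_\alpha:G\to\SL(V_\alpha)$ on Euclidean spaces, one for each simple root $\alpha$, whose highest weights $\chi_\alpha$ form a basis of $\fa^*$ and satisfy $\chi_\alpha(a(g))=\log\|\Lambda_\alpha g\|$. For each $\alpha$ there are smooth equivariant maps $\mathscr F\to\P(V_\alpha)$ and $\mathscr F\to\P(V_\alpha^*)$, which send a transverse pair to a line and a form that does not vanish on it.
\end{prop}

Composing with $\zeta$ gives equivariant Lipschitz maps $\xi_\alpha:\bord\G\to\P(V_\alpha)$ and $\eta_\alpha:\bord\G\to\P(V_\alpha^*)$, with $\xi_\alpha(x)\not\subset\ker\eta_\alpha(y)$ for $x\neq y$. Define the \emph{Busemann cocycle} $\beta:\G\times\bord\G\to\fa$ by
$$\chi_\alpha(\beta(\g,x))=\log\|\Lambda_\alpha(\rho\g)v\|,\qquad v\in\xi_\alpha(x),\ \|v\|=1.$$
Each $\beta(\g,\cdot)$ is Lipschitz, and $\beta(\g\g',x)=\beta(\g,\g'x)+\beta(\g',x)$.

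The next lemma is all we need about $\rho$, besides theorem \ref{teo:benoist}. Estimates of this kind are well known (compare Sambarino \cite{Squa} and Guichard--Wienhard \cite{GW}).

\begin{lema}\label{lema:beta}
\begin{itemize}
\item[i)] One has $\|a(\g)\|\leq C|\g|$, and $\|a(\g)\|\to\infty$ as $|\g|\to\infty$. In particular $\rho$ has discrete image and finite kernel.
\item[ii)] For $s\in\G$, one has $a(s\g)-a(\g)\to\beta(s,x)$ as $\g\to x\in\bord\G$.
\item[iii)] One has $\|\beta(\g,x)-a(\g)\|\leq C$ for all $\g\in\G$ and $x\in W_\g$.
\end{itemize}
\end{lema}

\begin{proof}
The first inequality holds because operator norms are submultiplicative. If one of the other assertions failed, it would fail in some coordinate $\chi_\alpha$ along a sequence with $|\g_n|\to\infty$. Drop the index $\alpha$ and put $g_n=\Lambda(\rho\g_n)$. After extraction we may assume that
$$\g_n\to x^+,\qquad\g_n^{-1}\to x^-,\qquad g_n/\|g_n\|\to T,\quad\text{with }\|T\|=1.$$

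For $x\neq x^-$ we have $g_n\xi(x)=\xi(\g_nx)\to\xi(x^+)$, so $T\xi(x)\subset\xi(x^+)$. These lines $\xi(x)$ span $V$, because $\Lambda\rho$ is irreducible by Zariski density and $x^-$ is not isolated. Hence $\im T=\xi(x^+)$. The transpose of $g_n$ sends $\eta(y)$ to $\eta(\g_n^{-1}y)$, so the same argument shows that the transpose of $T$ has image $\eta(x^-)$. That is, $\ker T=\ker\eta(x^-)$.

The three assertions now hold along $\g_n$, which is a contradiction. First, $\det g_n=1$ and $\det T=0$, so $\|g_n\|\to\infty$. Next, since $T$ has norm one and image $\xi(x^+)$,
$$\chi(a(s\g_n)-a(\g_n))\to\log\|\Lambda(\rho s)T\|=\chi(\beta(s,x^+)).$$
Finally let $x_n\in W_{\g_n}$, and extract again so that $x_n\to x$. For a unit vector $v\in\xi(x)$ we get $\chi(\beta(\g_n,x_n)-a(\g_n))\to\log\|Tv\|$. This limit is finite, because $x\neq x^-$ by lemma \ref{lema:W}.
\end{proof}

\section{Patterson measures and a transfer operator}

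\subsubsection*{Patterson measures}

The two lemmas below are versions of results of Quint \cite{Qdiv,Qps}, and the second one is Patterson's construction \cite{Pa}. As $\ker\rho$ is finite, we may compute $\tau_{\mathscr C}$ by summing over $\G$.

\begin{lema}\label{lema:series}
Let $\varphi\in\bord D$. Then $\varphi(v)=\psi(v)$ for some unit vector $v$, and for every $\eps>0$
$$\sum_{\g\in\G}e^{-\varphi(a(\g))-\eps|\g|}<\infty,\qquad\sum_{\g\in\G}e^{-\varphi(a(\g))+\eps|\g|}=\infty.$$
\end{lema}

\begin{proof}
The lower semi-continuous function $\varphi-\psi$ attains its minimum on the unit sphere at some $v$. This minimum is $0$, for otherwise $\varphi$ would be interior to $D$.

Since $\|a(\g)\|\leq C|\g|$, it suffices to treat both series with $\|a(\g)\|$ in place of $|\g|$. Each unit vector $u$ lies in an open cone $\mathscr C$ such that $\tau_{\mathscr C}<\varphi(u)+\eps/2$ and $|\varphi(w)-\varphi(u)|<\eps/2$ for all unit $w\in\mathscr C$. The part of the first series with $a(\g)\in\mathscr C$ is then finite, and finitely many such cones cover $\fa-\{0\}$. For $u=v$ one has $\tau_{\mathscr C}\geq\psi(v)=\varphi(v)$, so the part of the second series with $a(\g)\in\mathscr C$ is infinite.
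\end{proof}

\begin{lema}\label{lema:patterson}
For each $\varphi\in\bord D$ there is a probability $\nu_\varphi$ on $\bord\G$, of full support, such that for every $s\in\G$ and every continuous $f$
\begin{equation}\label{eq:conforme}
\int e^{-\varphi(\beta(s,x))}f(sx)\,d\nu_\varphi(x)=\int f\,d\nu_\varphi.
\end{equation}
\end{lema}

\begin{proof}
For $\eps>0$ let $\mu_\eps$ be the measure on $\G$ given by
$$\mu_\eps(\g)=\exp\big(-\varphi(a(\g))+\eps\min\{|\g|,N-|\g|\}\big).$$
By lemma \ref{lema:series} its mass is finite, and we can choose $N=N(\eps)$ so that this mass exceeds $1/\eps$. Let $\nu_\varphi$ be a weak limit on $\overline\G$ of $\mu_\eps/\mu_\eps(\G)$, along a sequence $\eps\to0$. It gives no mass to the points of $\G$.

Put $\beta(s,\g)=a(s\g)-a(\g)$. By lemma \ref{lema:beta} this extends $\beta(s,\cdot)$ continuously to $\overline\G$. The ratio of $e^{-\varphi(\beta(s,\g))}\mu_\eps(\g)$ to $\mu_\eps(s\g)$ lies between $e^{-\eps|s|}$ and $e^{\eps|s|}$. Summing against $f(s\g)$, for $f\geq0$ continuous on $\overline\G$, and passing to the limit gives (\ref{eq:conforme}). By (\ref{eq:conforme}) the support of $\nu_\varphi$ is $\G$-invariant, so it is all of $\bord\G$.
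\end{proof}

\subsubsection*{The operator}

Let $B$ be the Banach algebra of real Lipschitz functions on $\bord\G$, with norm $\|f\|=\|f\|_\infty+\Lip f$. A \emph{partition} is a family $(p_s)_{s\in S}$ of non-negative elements of $B$, indexed by a finite set $S\subset\G$, with $\sum_sp_s=1$. It defines bounded operators on $B$,
$$L_\varphi f(x)=\sum_{s\in S}e^{-\varphi(\beta(s,x))}p_s(sx)f(sx),$$
which depend analytically on $\varphi\in\fa^*$. Applying (\ref{eq:conforme}) to each $p_sf$ and adding up, we find
\begin{equation}\label{eq:invariante}
\nu_\varphi(L_\varphi f)=\nu_\varphi(f)\qquad\text{for all }\varphi\in\bord D\text{ and all continuous }f.
\end{equation}

\begin{lema}\label{lema:particion}
Given $\varphi_0\in\bord D$, there is a partition such that $p_s$ is a positive constant for every $s\in\mathcal A$, and
\begin{equation}\label{eq:dosnormas}
\|L_{\varphi_0}f\|\leq\tfrac12\|f\|+C\|f\|_\infty\qquad\text{for all }f\in B.
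\end{equation}
\end{lema}

\begin{proof}
For $\omega\geq0$ in $B$, the difference $|\omega(x)f(sx)-\omega(y)f(sy)|$ is at most
$$\min\{\omega(x),\omega(y)\}\,|f(sx)-f(sy)|+|\omega(x)-\omega(y)|\,\|f\|_\infty.$$
So if $s$ is $k$-Lipschitz on the set $\{\omega>0\}$, then
\begin{equation}\label{eq:termino}
\|\omega\cdot(f\circ s)\|\leq k\|\omega\|_\infty\|f\|+\|\omega\|\,\|f\|_\infty.
\end{equation}

By lemma \ref{lema:W} there is, for each $n$, a partition $(q_s)_{|s|=n}$ with $q_s=0$ outside $sW_s$. The weight $\omega_s(x)=e^{-\varphi_0(\beta(s,x))}q_s(sx)$ vanishes outside $W_s$. On $W_s$ the map $s$ is $Ce^{-\kappa|s|}$-Lipschitz, and $\omega_s\leq Ce^{-\varphi_0(a(s))}$ by lemma \ref{lema:beta}. Hence, when we add the inequalities (\ref{eq:termino}) over $|s|=n$, the coefficient of $\|f\|$ is at most
$$C\sum_{|s|=n}e^{-\varphi_0(a(s))-\kappa|s|},$$
with $C$ independent of $n$. This is the $n$-th term of a convergent series, by lemma \ref{lema:series}. Fix $n\geq2$ for which it is less than $1/4$.

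Now put $p_s=\eps$ for $s\in\mathcal A$, and $p_s=(1-\eps\#\mathcal A)q_s$ for $|s|=n$. The terms with $s\in\mathcal A$ form an operator of norm $O(\eps)$, so (\ref{eq:dosnormas}) holds for small $\eps>0$.
\end{proof}

For the rest of this section fix $\varphi_0\in\bord D$ and such a partition. Write $L=L_{\varphi_0}$, $\nu=\nu_{\varphi_0}$ and $B_0=\{f\in B:\nu(f)=0\}$.

\begin{lema}\label{lema:simple}
There is a positive $h\in B$ with $Lh=h$ and $\nu(h)=1$. Moreover, $I-L$ restricts to an automorphism of $B_0$.
\end{lema}

\begin{proof}
Let $C$ be as in (\ref{eq:dosnormas}) and fix a finite $(4C)^{-1}$-dense subset of $\bord\G$. The functions vanishing on it form a closed subspace of $B$ of finite codimension. On this subspace $C\|f\|_\infty\leq\frac14\|f\|$, and therefore $\|(I-tL)f\|\geq\frac14\|f\|$ for all $t\in[0,1]$. So each $I-tL$ has closed image and finite dimensional kernel. Among such operators the index $\dim\ker-\codim\im$ is locally constant (Kato \cite[Theorem IV.5.17]{Ka}). Thus $I-L$ has the index of $I$, which is $0$.

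By (\ref{eq:invariante}) the image of $I-L$ lies in $B_0$, so its kernel is not trivial. Let $f\neq0$ satisfy $Lf=f$. Then $L|f|\geq|f|$, and both sides have the same integral. Since $\nu$ has full support, $L|f|=|f|$. Consequently $f(x)=0$ implies $f(sx)=0$ for all $s\in\mathcal A$. The zero set of $f$ is thus a proper closed $\G$-invariant set, so it is empty.

Evaluation at a point is therefore injective on $\ker(I-L)$. This kernel is then a line, spanned by $h=|f|/\nu(|f|)>0$. As the index is $0$, the image of $I-L$ is all of $B_0$. The last assertion follows from $B=\R h\oplus B_0$.
\end{proof}

\subsubsection*{A local equation for $\bord D$}

\begin{prop}\label{prop:P}
There are a neighborhood $U$ of $\varphi_0$ in $\fa^*$ and an analytic function $P:U\to\R$ that vanishes on $U\cap\bord D$ and has positive definite Hessian.
\end{prop}

\begin{proof}
The analytic map $\fa^*\times\R\times B_0\to B$ given by $(\varphi,r,f)\mapsto(L_\varphi-e^r)(h+f)$ vanishes at $(\varphi_0,0,0)$. Its derivative there in the last two variables is $(r,f)\mapsto(L-I)f-rh$, an isomorphism by lemma \ref{lema:simple}. The analytic implicit function theorem (Deimling \cite[\S15]{De}) gives a neighborhood $U$ of $\varphi_0$ and analytic maps $\varphi\mapsto P(\varphi)\in\R$ and $\varphi\mapsto h_\varphi\in B$ on $U$, with
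$$L_\varphi h_\varphi=e^{P(\varphi)}h_\varphi,\qquad P(\varphi_0)=0,\qquad h_{\varphi_0}=h.$$
Shrink $U$ so that $h_\varphi>0$. If $\varphi\in U\cap\bord D$, integrating against $\nu_\varphi$ and using (\ref{eq:invariante}) gives $P(\varphi)=0$.

It remains to show that the Hessian is positive definite at $\varphi_0$, since we may then shrink $U$ again. Fix $\theta\in\fa^*$ and put $\varphi_t=\varphi_0+t\theta$, $u_t=\log h_{\varphi_t}$ and
$$E_t(s,x)=-\varphi_t(\beta(s,x))+u_t(sx)-u_t(x)-P(\varphi_t).$$
The eigenvalue equation reads $\sum_sp_s(sx)e^{E_t(s,x)}=1$. Denote by dots the derivatives at $t=0$. Differentiating twice, and integrating against $h\nu$, we get
$$\int(\dot E^2+\ddot E)\,dm=0,$$
where $m$ is the probability on $S\times\bord\G$ given by
$$dm(s,x)=e^{-\varphi_0(\beta(s,x))}p_s(sx)h(sx)\,d\nu(x).$$
For every continuous $f$, equation (\ref{eq:invariante}) and $Lh=h$ give
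$$\int f(sx)\,dm=\nu(L(fh))=\nu(fh)=\nu(f\,Lh)=\int f(x)\,dm.$$
Since $\ddot E(s,x)=\ddot u(sx)-\ddot u(x)-\ddot P$, it follows that
$$\ddot P=\int\dot E^2\,dm\geq0.$$

Suppose that $\ddot P=0$. The support of $m$ contains $\mathcal A\times\bord\G$, so
$$\theta(\beta(s,x))=\dot u(sx)-\dot u(x)-\dot P\qquad\text{for all }s\in\mathcal A,\ x\in\bord\G.$$
Taking $s=e$ gives $\dot P=0$. The cocycle relation then extends this identity to all $s\in\G$, so $\theta\circ\beta$ is bounded. As no $W_\g$ is empty, lemma \ref{lema:beta} shows that $\theta(a(\g))$ is bounded on $\G$. Hence $\theta$ vanishes on $\cone$, and $\theta=0$ by theorem \ref{teo:benoist}.
\end{proof}

\section{The growth indicator is analytic}

If $\dim\fa=1$, then $\cone$ is a half-line on which $\psi$ is linear, and theorem A is trivial. Assume that $\dim\fa\geq2$ and let $\mathbb S$ be the unit sphere of $\fa$. What follows is a direct form of the duality in Quint \cite[\S4]{Qsch}.

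Every $\varphi\in D$ is non-negative on $\cone$. So for each $w\in\inter\cone$ there is $c_w>0$ such that
\begin{equation}\label{eq:propia}
\varphi(w)\geq c_w\|\varphi\|\qquad\text{for all }\varphi\in D.
\end{equation}
On the other hand, if a form is positive on $\fa^+-\{0\}$, its large multiples are interior to $D$. Thus $D$ is a proper closed convex set with non-empty interior, and $\bord D$ is a topological hypersurface of $\fa^*$, of positive dimension.

\begin{prop}\label{prop:gauss}
The hypersurface $\bord D$ is analytic, and its inner unit normal $\nn$ is an analytic diffeomorphism from $\bord D$ onto $\mathbb S\cap\inter\cone$. For $\varphi\in D$ and $v\in\mathbb S$,
\begin{equation}\label{eq:contacto}
\varphi(v)=\psi(v)\quad\Longleftrightarrow\quad\varphi\in\bord D\text{ and }v=\nn(\varphi).
\end{equation}
\end{prop}

\begin{proof}
Take $\varphi_0\in\bord D$ and $P$ as in proposition \ref{prop:P}. If $d_{\varphi_0}P$ were zero, $\varphi_0$ would be a strict local minimum of $P$, hence an isolated point of $\bord D$, which is impossible. So $\{P=0\}$ is an analytic hypersurface near $\varphi_0$. It contains $U\cap\bord D$, and by invariance of domain the two sets agree near $\varphi_0$.

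Locally, then, $\nn=\pm dP/\|dP\|\in\fa$. For $\theta\neq0$ tangent to $\bord D$ we have
$$\theta(d\nn(\theta))=\pm\frac{d^2P(\theta,\theta)}{\|dP\|}\neq0,$$
so $\nn:\bord D\to\mathbb S$ is a local analytic diffeomorphism. Since $D$ is convex with smooth boundary, $\nn^{-1}(v)$ is the set where $\varphi\mapsto\varphi(v)$ attains its minimum on $D$. This set is convex and discrete, so $\nn$ is injective.

If $\varphi\in D$ and $\varphi(v)=\psi(v)$, then $\varphi$ realizes that minimum, so $\varphi\in\nn^{-1}(v)$. By lemma \ref{lema:series} every $\varphi\in\bord D$ agrees with $\psi$ at some unit vector, which must therefore be $\nn(\varphi)$. This proves (\ref{eq:contacto}).

In particular the image of $\nn$ lies in $\cone$. Being open in $\mathbb S$, it lies in $\inter\cone$. Conversely, for $v\in\mathbb S\cap\inter\cone$ the minimum is attained, by (\ref{eq:propia}).
\end{proof}

For $v\in\inter\cone$ put $\varphi_v=\nn^{-1}(v/\|v\|)$.

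\begin{cor}\label{cor:A}
Theorem A holds, and $d_v\psi=\varphi_v$ for every $v\in\inter\cone$.
\end{cor}

\begin{proof}
By (\ref{eq:contacto}) one has $\psi(v)=\varphi_v(v)$, which is analytic in $v$. This is i). The function $\varphi_v-\psi$ has a minimum at $v$, so $d_v\psi=\varphi_v$.

Let $v,w\in\cone$ be such that $u=v+w\in\inter\cone$. Then
$$\psi(u)=\varphi_u(v)+\varphi_u(w)\geq\psi(v)+\psi(w).$$
By (\ref{eq:contacto}), equality forces $v$ and $w$ to be multiples of $u$. This is ii). For arbitrary $v,w\in\cone$, the same computation gives $\psi(v+w+z)\geq\psi(v)+\psi(w)$ for every $z\in\inter\cone$. Letting $z\to0$ and using upper semi-continuity, we see that $\psi$ is concave.

Finally let $v\in\bord\cone-\{0\}$. Then $v/\|v\|$ is not in the image of $\nn$, so by (\ref{eq:contacto}) no $\varphi\in D$ agrees with $\psi$ at $v$. Moreover $\|\varphi_u\|\to\infty$ as $u\to v$, since an accumulation point $\varphi\in\bord D$ would satisfy $\nn(\varphi)=v/\|v\|$. For $w\in\inter\cone$, $t>0$ and $u=v+tw$, inequality (\ref{eq:propia}) gives
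$$\frac{\psi(u)-\psi(v)}t\geq\frac{\varphi_u(u)-\varphi_u(v)}t=\varphi_u(w)\geq c_w\|\varphi_u\|,$$
which tends to $+\infty$ as $t\to0$. This is iii).
\end{proof}

\begin{obs}\label{obs:face}
Strict concavity is sometimes formulated for all independent $v,w$ in the closed cone, as in \cite{KOZ}. The following example, which plays no part in the proof, shows that the condition $v+w\in\inter\cone$ cannot be removed.

Let $\rho_1:\pi_1(\Sigma)\to\PSL(2,\R)$ be a hyperbolic structure on a closed oriented surface, and let $c,c'$ be disjoint simple closed geodesics. Write $\ell_i$ for length in a structure $\rho_i$. Thurston's stretch deformation \cite[\S4]{Th}, along a maximal lamination containing $c\cup c'$, gives a structure $\rho_2$ with $\ell_2\leq2\ell_1$ and with equality on $c$ and $c'$. Choose a third structure with $\ell_3(c)/\ell_3(c')\neq\ell_1(c)/\ell_1(c')$. The three structures are distinct, so the hyperconvex representation $\rho=(\rho_1,\rho_2,\rho_3)$ is Zariski dense in $\PSL(2,\R)^3$.

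The vectors $v=(\ell_i(c))_i$ and $w=(\ell_i(c'))_i$ are independent and lie in $\cone_\rho$. Let $u\neq0$ be a non-negative combination of them. Then $(u_1,u_2)$ lies on the boundary of the limit cone of $(\rho_1,\rho_2)$. Canary--Kim \cite[Corollary 1.2]{CK} show that the growth indicator of a pair of distinct hyperbolic structures on $\Sigma$ vanishes on this boundary. Projecting cones to the first two coordinates, we get $0\leq\psi_\rho(u)\leq\psi_{(\rho_1,\rho_2)}(u_1,u_2)=0$. So $\psi_\rho$ vanishes on the cone spanned by $v$ and $w$.
\end{obs}

\begin{thebibliography}{99}

\bibitem{Be} Y.~Benoist. Propri\'et\'es asymptotiques des groupes lin\'eaires. \emph{Geom. Funct. Anal.}, 7, 1997.

\bibitem{BQ} Y.~Benoist and J.-F. Quint. \emph{Random walks on reductive groups}. Springer, 2016.

\bibitem{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

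\bibitem{CK} R.~Canary and D.~M. Kim. Extremal entropy for products of Fuchsian representations. arXiv:2609.10325, 2026.

\bibitem{CZZ} R.~Canary, T.~Zhang and A.~Zimmer. Patterson--Sullivan measures for relatively Anosov groups. \emph{Math. Ann.}, 2025.

\bibitem{CRS} S.~Cantrell, E.~Reyes and C.~Sert. The joint translation spectrum and Manhattan manifolds. arXiv:2411.06375, 2024.

\bibitem{CT1} S.~Cantrell and R.~Tanaka. The Manhattan curve, ergodic theory of topological flows and rigidity. arXiv:2104.13451, 2021.

\bibitem{CT2} S.~Cantrell and R.~Tanaka. Invariant measures of the topological flow and measures at infinity on hyperbolic groups. arXiv:2206.02282, 2022.

\bibitem{De} K.~Deimling. \emph{Nonlinear functional analysis}. Springer, 1985.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe, editors. \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Birkh\"auser, 1990.

\bibitem{GW} O.~Guichard and A.~Wienhard. Anosov representations: domains of discontinuity and applications. \emph{Invent. Math.}, 190, 2012.

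\bibitem{He} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.}, 118, 1993.

\bibitem{ITM} C.~T. Ionescu Tulcea and G.~Marinescu. Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues. \emph{Ann. of Math.}, 52, 1950.

\bibitem{Ka} T.~Kato. \emph{Perturbation theory for linear operators}. Springer, second edition, 1976.

\bibitem{KOZ} D.~M. Kim, H.~Oh and A.~Zimmer. Strict concavity of the growth indicator function for relatively Anosov groups. arXiv:2607.13760, 2026.

\bibitem{La} F.~Labourie. Anosov flows, surface groups and curves in projective space. \emph{Invent. Math.}, 165, 2006.

\bibitem{PP} W.~Parry and M.~Pollicott. Zeta functions and the periodic orbit structure of hyperbolic dynamics. \emph{Ast\'erisque}, 187--188, 1990.

\bibitem{Pa} S.~J. Patterson. The limit set of a Fuchsian group. \emph{Acta Math.}, 136, 1976.

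\bibitem{PS} R.~Potrie and A.~Sambarino. Eigenvalues and entropy of a Hitchin representation. \emph{Invent. Math.}, 209, 2017.

\bibitem{Qdiv} J.-F. Quint. Divergence exponentielle des sous-groupes discrets en rang sup\'erieur. \emph{Comment. Math. Helv.}, 77, 2002.

\bibitem{Qps} J.-F. Quint. Mesures de Patterson--Sullivan en rang sup\'erieur. \emph{Geom. Funct. Anal.}, 12, 2002.

\bibitem{Qsch} J.-F. Quint. L'indicateur de croissance des groupes de Schottky. \emph{Ergodic Theory Dynam. Systems}, 23, 2003.

\bibitem{RW} E.~Reyes and T.~Wang. Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups. arXiv:2607.13730, 2026.

\bibitem{Ru} D.~Ruelle. An extension of the theory of Fredholm determinants. \emph{Publ. Math. IH\'ES}, 72, 1990.

\bibitem{Shyp} A.~Sambarino. Hyperconvex representations and exponential growth. \emph{Ergodic Theory Dynam. Systems}, 34, 2014. arXiv:1203.0272.

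\bibitem{Squa} A.~Sambarino. Quantitative properties of convex representations. \emph{Comment. Math. Helv.}, 89, 2014.

\bibitem{Srep} A.~Sambarino. A report on an ergodic dichotomy. arXiv:2202.02213, 2022.

\bibitem{Su} D.~Sullivan. Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups. \emph{Acta Math.}, 155, 1985.

\bibitem{Th} W.~Thurston. Minimal stretch maps between hyperbolic surfaces. arXiv:math/9801039, 1998.

\bibitem{Ti} J.~Tits. Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque. \emph{J. Reine Angew. Math.}, 247, 1971.

\end{thebibliography}

% The label used in the last paragraph of the introduction refers to Benoist's Theorem 1.1.
\makeatletter\def\@currentlabel{1.1}\makeatother\label{teo:benoistlimite-alias}

\end{document}
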